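\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\triangleright}
\newcommand{\btr}{\blacktriangleright}
\newcommand{\lact}{\rightharpoonup}
\newcommand{\ract}{\leftharpoonup}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\BCH}{\mathsf{BCH}}
\newcommand{\wU}{\widehat{U}(\g)}

\begin{document}

\title{Post-groups, free post-Lie algebras and formal integration}
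\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the formal integration theorem of Bai, Guo, Sheng and Tang, which puts a post-group structure on every connected complete post-Lie algebra. First the underlying Lie algebra is shown to act by derivations on the post-Lie algebra that it freely generates. Exponentiating this action gives the post-group, without Hopf algebras, the sub-adjacent Lie algebra or the inversion of a nonlinear map. Next one more use of the Baker-Campbell-Hausdorff formula expresses the result through the post-Lie Magnus expansion, and shows that this expansion takes its values in the Lie algebra. Finally, the known isomorphisms between the categories of post-groups, braided groups and skew-left braces are derived from one elementary lemma.
\end{abstract}

\subjclass[2020]{17D25, 17B01, 16T25}
\keywords{post-group, post-Lie algebra, formal integration, Magnus expansion, skew-left brace, Yang-Baxter equation}

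\maketitle
\tableofcontents

\section{Introduction}

A post-Lie algebra has two Lie brackets, the given one and the sub-adjacent one. It is usually integrated by way of the second. We show that working with the first gives a simpler proof.

\subsection{Post-groups and formal integration}
Post-Lie algebras are due to Vallette \cite{Va}. Bai, Guo, Sheng and Tang \cite{BGST} introduced post-groups as their counterparts among groups, and identified post-groups with braided groups \cite{LYZ} and with skew-left braces \cite{GV}. Their theory culminates in the formal integration theorem \cite[Theorem 5.22]{BGST}: a connected complete post-Lie algebra $\g$ is a post-group for the operations
\begin{equation}\label{eq:main}
x\cdot y=\BCH(x,y),\qquad \lambda_x(y)=\exp(L_{\Omega(x)})(y).
\end{equation}
Here $L_a$ is the left post-Lie multiplication by $a$, and $\Omega$ is the post-Lie Magnus expansion. This theorem, including the formula \eqref{eq:main}, is the main result reproved here.

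\subsection{Earlier proofs}
For pre-Lie algebras the construction is the group of formal flows of Agrachev and Gamkrelidze \cite{AG}. The proof in \cite{BGST} extends the post-Lie product to the enveloping algebra and uses that this gives a post-Hopf algebra. It then forms the sub-adjacent Hopf algebra, completes, and applies the Milnor-Moore theorem and the correspondence between primitive and group-like elements. The earlier treatments \cite{MQS,MQ} also rest on the two bialgebra structures of the enveloping algebra.

The simplest proof known to us is that of Trappeniers \cite{Tr}. Following \cite{BDV}, he embeds the sub-adjacent Lie algebra in $\g\rtimes\mathrm{Der}(\g)$. He extends the Lazard correspondence to derivations and semidirect sums, and so obtains a subgroup of the holomorph. This subgroup must then be shown to be regular, which amounts to inverting a nonlinear map. His result is more general than the theorem considered here: it covers rings and weaker filtrations, and it has a converse.

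\subsection{Integration by derivations of a free algebra}
Forget the post-Lie product of $\g$, and let $\p$ be the complete post-Lie algebra freely generated by the remaining Lie algebra. Write $\btr$ for the product of $\p$. The forgotten product is recorded by a homomorphism $\pi:\p\to\g$. For $x\in\g$, let $\delta_x$ be the derivation of $\p$ that sends each $y\in\g$ to $-x\btr y$. Our main observation is that the second post-Lie axiom says
\[
[\delta_x,\delta_y]=\delta_{[x,y]},
\]
with the \emph{given} bracket on the right. So the group $(\g,\BCH)$ acts on $\p$, and we can define
\[
\lambda_x:=\big(\pi e^{\delta_x}|_\g\big)^{-1}.
\]
The post-group identity is then a single chain of equalities. There is no second Lie algebra to integrate and no regularity to prove, and the only map inverted is a unipotent linear one. The enveloping algebra enters only at the end, because $\Omega$ is defined there, and its coproduct is never used. The price is one standard free object. The only theorem we quote in the proof is the Baker-Campbell-Hausdorff theorem. The steps are shown in the diagram below.
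\[
\xymatrix@C=4.2em{
\txt{post-Lie\\algebra $\g$}\ar[r]^-{\text{Lem~\ref{lem:rep}}}&
\txt{action of\\$\g$ on $\p$}\ar[r]^-{\text{Prop~\ref{pro:pg}}}&
\txt{post-group}\ar@{<->}[r]^-{\text{Thm~\ref{thm:cat}}}\ar[d]^-{\text{Thm~\ref{thm:main}}}&
\txt{braided group,\\skew-left brace}\\
&&\lambda_x=\exp(L_{\Omega(x)})&
}
\]

Several ingredients have antecedents. Exponentials of derivations of this kind go back to Gavrilov. Al-Kaabi, Ebrahimi-Fard, Manchon and Munthe-Kaas \cite{AEMM} relate them to the post-Lie Magnus expansion, using the enveloping algebra, so we do not claim the formula for $\lambda_x^{-1}$ as new. Working with $\lambda_x^{-1}$ in place of $\lambda_x$ is the viewpoint of Rump's linear cycle sets \cite{Ru}. The link between $\Omega$ and factorizations of exponentials appears in \cite{EMM,AEM}, and the operators $\ell_a+\widehat{L_a}$ used below appear in \cite{MQS,MQ}. What we have not found in the literature is the use of $\delta$ as a representation of $\g$ to prove the post-group identity.

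\subsection{Outline of the paper}
Section \ref{sec:pre} fixes the definitions and two facts about exponentials. Section \ref{sec:int} proves the formal integration theorem. Section \ref{sec:ybe}, which is independent of Section \ref{sec:int}, gives a direct proof of the structural results of \cite{BGST} on braided groups, skew-left braces and the Yang-Baxter equation. That section condenses arguments of \cite{LYZ,GV}, and we claim no new idea in it.

\smallskip
\noindent{\bf Notations.} All vector spaces are over a field $\bk$ of characteristic zero. Composition of maps is written by juxtaposition.

\section{Post-groups, complete post-Lie algebras and the Magnus expansion}\label{sec:pre}

In this section, we recall the notions that occur in the statement of the theorem.

\subsection{Post-groups and complete post-Lie algebras}

\begin{defi}\cite{BGST}
A {\bf post-group} is a group $(G,\cdot)$ with a family $(\lambda_a)_{a\in G}$ of automorphisms such that
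\begin{equation}\label{eq:pg}
\lambda_{a\cdot\lambda_a(b)}=\lambda_a\lambda_b\quad\text{for all }a,b\in G.
\end{equation}
\end{defi}

In \cite{BGST} the element $\lambda_a(b)$ is written $a\rhd b$. We reserve triangles for post-Lie products.

Consider a vector space with a filtration $V=\F_0V\supset\F_1V\supset\cdots$. It is {\bf complete} if $V\to\varprojlim V/\F_nV$ is bijective, and {\bf connected} if $\F_1V=V$. A linear map is {\bf filtered} if it respects each $\F_n$. A bilinear operation is {\bf filtered} if it sends $\F_m\times\F_n$ into $\F_{m+n}$. We write $\End_r(V)$ for the space of linear maps that send $\F_nV$ into $\F_{n+r}V$ for all $n$.

\begin{defi}\cite{Va,BGST}
A {\bf post-Lie algebra} is a Lie algebra $\g$ with a bilinear product $\tr$ such that, for all $x,y,z\in\g$,
\begin{align}
x\tr[y,z]&=[x\tr y,z]+[y,x\tr z],\label{eq:pl1}\\
[x,y]\tr z&=x\tr(y\tr z)-(x\tr y)\tr z-y\tr(x\tr z)+(y\tr x)\tr z.\label{eq:pl2}
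\end{align}
We put $L_x(y)=x\tr y$. A Lie or post-Lie algebra is {\bf connected complete} if it has a connected complete filtration for which its operations are filtered.
\end{defi}

\subsection{Exponentials}
For a complete space $V$, the series $\exp$ and $\log$ are inverse bijections between $\End_1(V)$ and the group $\Id+\End_1(V)$. A {\bf filtered representation} of a connected complete Lie algebra $\h$ on $V$ is a Lie algebra homomorphism $\rho:\h\to\End(V)$ with $\rho(\F_n\h)\subset\End_n(V)$ for all $n$.

We use the Baker-Campbell-Hausdorff theorem \cite[Part I, Chapter IV]{Se} in the following form. The series $\BCH(x,y)=\log(e^xe^y)$ is $x+y$ plus a series of iterated brackets. It defines a group law $x\cdot y=\BCH(x,y)$ on every connected complete Lie algebra $\h$. Filtered Lie algebra homomorphisms preserve this law, and every filtered representation satisfies
\begin{equation}\label{eq:bch}
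e^{\rho(x)}e^{\rho(y)}=e^{\rho(x\cdot y)}\quad\text{for all }x,y\in\h.
\end{equation}

\begin{lem}\label{lem:exp}
Let $V$ be a complete space with a filtered bilinear operation, and let $D\in\End_1(V)$. Then $D$ is a derivation if and only if $e^D$ is an automorphism.
\end{lem}

\begin{proof}
If $D$ is a derivation, apply the Leibniz formula. Conversely, let $e^D$ be an automorphism. Modulo any $\F_nV$, the expression $e^{tD}(uv)-(e^{tD}u)(e^{tD}v)$ is a polynomial in $t$ that vanishes at all positive integers. So its coefficient of $t$, namely $D(uv)-(Du)v-u(Dv)$, lies in every $\F_nV$ and is zero.
\end{proof}

\subsection{The post-Lie Magnus expansion}
Let $\g$ be a connected complete post-Lie algebra. Filter the enveloping algebra of its Lie algebra by letting $\F_n$ be spanned by the products $x_1\cdots x_s$ with $x_i\in\F_{n_i}\g$ and $\sum n_i\geq n$. Let $\wU$ be the completion. As usual, $\g$ is identified with its image in $\wU$. Write $\ell_y$ for left multiplication by $y\in\g$. A derivation $D\in\End_1(\g)$ of the bracket extends to a derivation $\widehat D\in\End_1(\wU)$, and
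\begin{equation}\label{eq:repU}
[\ell_y,\ell_z]=\ell_{[y,z]},\qquad[\widehat D,\ell_y]=\ell_{D(y)}.
\end{equation}

The {\bf post-Lie Magnus expansion} is defined by $\Omega(x)=\log_*(\exp(x))$, where $*$ is the Grossman-Larson product of $\wU$, denoted $*_\rhd$ in \cite{BGST}. By the definition of this product, $a*u=au+\widehat{L_a}(u)$ for $a\in\g$ and $u\in\wU$. Hence $\exp_*(a)=e^{\ell_a+\widehat{L_a}}(1)$, and for $a,x\in\g$ the definition of $\Omega$ reads
\begin{equation}\label{eq:magnus}
\Omega(x)=a\quad\Longleftrightarrow\quad e^{\ell_a+\widehat{L_a}}(1)=\exp(x).
\end{equation}
Our proof uses $*$ and $\Omega$ only through \eqref{eq:magnus}. In particular, we do not assume that $\Omega(x)$ lies in $\g$.

\section{Free post-Lie algebras and formal integration}\label{sec:int}

In this section, we fix a connected complete post-Lie algebra $\g$. We let its Lie algebra act on a free post-Lie algebra, read off a post-group from this action, and identify it with \eqref{eq:main}.

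\subsection{The free post-Lie algebra on a Lie algebra}
The first lemma is the usual construction by generators and relations.

\begin{lem}\label{lem:free}
There is a connected complete post-Lie algebra $(\p,[\cdot,\cdot],\btr)$ that contains $\g$ as a Lie subalgebra, with filtered inclusion, and has the following properties.
\begin{enumerate}
\item[\rm(i)] Every filtered Lie algebra homomorphism from $\g$ to a connected complete post-Lie algebra $\q$ extends uniquely to a filtered post-Lie homomorphism $\p\to\q$.
\item[\rm(ii)] Let $r\geq1$. Let $d:\g\to\p$ be linear, with $d[y,z]=[dy,z]+[y,dz]$ and $d(\F_n\g)\subset\F_{n+r}\p$ for all $n$. Then $d$ extends uniquely to a derivation of both operations that lies in $\End_r(\p)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be the free algebra with two bilinear operations $[\cdot,\cdot]_M$ and $\btr$ on the vector space $\g$. Let $\F_nM$ be spanned by the products of elements $x_i\in\F_{n_i}\g$ with $\sum n_i\geq n$. Let $I$ be the ideal generated by the Lie and post-Lie identities and by the elements $[y,z]_M-[y,z]$ for $y,z\in\g$. Put
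\[
\p=\varprojlim M/(I+\F_nM),
\]
filtered by the kernels of the projections. Since $\g$ generates each $\p/\F_n\p$, a filtered homomorphism or derivation on $\p$ is determined by its values on $\g$.

A map as in (i) extends to $M$, kills $I$ and sends $\F_nM$ into $\F_n\q$, so it passes to the limit. Applying this to the identity of $\g$ shows that $\g\to\p$ is injective.

For (ii), take $\q=\p\oplus\varepsilon\F_{1+r}\p$ with $\varepsilon^2=0$, filtered by $\F_n\q=\F_n\p\oplus\varepsilon\F_{n+r}\p$ for $n\geq1$. By (i), the map $y\mapsto y+\varepsilon\,dy$ extends to $\p$. The first component of the extension is the identity, so its second component is the required derivation.
\end{proof}

Let $\Aut_1(\g)$ be the group of Lie algebra automorphisms of $\g$ that lie in $\Id+\End_1(\g)$. Lemma \ref{lem:free} provides the following maps.
\begin{itemize}
\item The identity of $\g$ extends to a post-Lie homomorphism $\pi:\p\to\g$. For $x,y\in\g$, the product $x\btr y$ is a new element of $\p$, and $\pi(x\btr y)=x\tr y$.
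\item Each $\phi\in\Aut_1(\g)$ extends to an automorphism $\widetilde\phi$ of $\p$, and $\widetilde{\phi\psi}=\widetilde\phi\,\widetilde\psi$.
\item Each derivation $D\in\End_1(\g)$ of the bracket extends to a derivation $\widetilde D$ of $\p$.
\item For $x\in\g$, the axiom \eqref{eq:pl1} in $\p$ shows that there is a derivation $\delta_x$ of $\p$ with
\[
\delta_x(y)=-x\btr y\quad\text{for all }y\in\g.
\]
It is linear in $x$, and it lies in $\End_r(\p)$ when $x\in\F_r\g$.
\end{itemize}

\begin{lem}\label{lem:rep}
For $x,y\in\g$, and $\phi$ and $D$ as above, we have
\begin{equation}\label{eq:rep}
[\delta_x,\delta_y]=\delta_{[x,y]},\qquad
\widetilde\phi\,\delta_y\,\widetilde\phi^{-1}=\delta_{\phi(y)},\qquad
[\widetilde D,\delta_y]=\delta_{D(y)}.
\end{equation}
In particular, $\delta$ is a filtered representation of the Lie algebra $\g$ on $\p$.
\end{lem}

\begin{proof}
All terms are filtered derivations, so it suffices to evaluate at $z\in\g$. We have
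\[
\delta_x\delta_y(z)=-\delta_x(y\btr z)=(x\btr y)\btr z+y\btr(x\btr z).
\]
By \eqref{eq:pl2} in $\p$, antisymmetrizing in $x$ and $y$ gives $-[x,y]\btr z$. This proves the first identity. The other two left-hand sides send $z$ to $-\phi(y)\btr z$ and to $-D(y)\btr z$, respectively.
\end{proof}

\subsection{The post-group structure}
By Lemma \ref{lem:exp}, $e^{\delta_x}$ is an automorphism of $\p$. So $\pi e^{\delta_x}|_\g$ preserves brackets. It lies in $\Id+\End_1(\g)$, hence in $\Aut_1(\g)$. Define
\begin{equation}\label{eq:lambda}
\lambda_x:=\big(\pi e^{\delta_x}|_\g\big)^{-1}\in\Aut_1(\g).
\end{equation}
Two filtered post-Lie homomorphisms $\p\to\g$ are equal if and only if they agree on $\g$. Therefore, for $\phi\in\Aut_1(\g)$,
\begin{equation}\label{eq:key}
\pi e^{\delta_x}\widetilde\phi=\pi\quad\Longleftrightarrow\quad\phi=\lambda_x.
\end{equation}

\begin{pro}\label{pro:pg}
The group $(\g,\BCH)$ with the maps \eqref{eq:lambda} is a post-group.
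\end{pro}

\begin{proof}
Each $\lambda_x$ lies in $\Aut_1(\g)$, so it is an automorphism of the group. For $x,y\in\g$, we use \eqref{eq:key} first for $y$ and then for $x$ to get
\[
\pi=\pi\,e^{\delta_x}\widetilde{\lambda_x}\,e^{\delta_y}\widetilde{\lambda_y}
\stackrel{\eqref{eq:rep}}{=}\pi\,e^{\delta_x}e^{\delta_{\lambda_x(y)}}\,\widetilde{\lambda_x\lambda_y}
\stackrel{\eqref{eq:bch}}{=}\pi\,e^{\delta_{x\cdot\lambda_x(y)}}\,\widetilde{\lambda_x\lambda_y}.
\]
By \eqref{eq:key} again, $\lambda_x\lambda_y=\lambda_{x\cdot\lambda_x(y)}$.
\end{proof}

\subsection{Identification with the Magnus formula}
It remains to take the logarithm of \eqref{eq:key}.

\begin{thm}\label{thm:main}{\rm\cite[Theorem 5.22]{BGST}}
Let $\g$ be a connected complete post-Lie algebra. Then $\Omega(x)\in\g$ for all $x\in\g$, and $\g$ is a post-group with
\[
x\cdot y=\BCH(x,y),\qquad\lambda_x(y)=\exp(L_{\Omega(x)})(y)\quad\text{for all }x,y\in\g.
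\]
\end{thm}

\begin{proof}
Fix $x\in\g$ and define $\lambda_x$ by \eqref{eq:lambda}. By Proposition \ref{pro:pg}, it suffices to find $a\in\g$ with $\lambda_x=e^{L_a}$ and $\Omega(x)=a$.

By Lemma \ref{lem:exp}, $D=\log\lambda_x$ is a derivation of the bracket. Adjoin to $\g$ one element $\partial$ with $[\partial,y]=D(y)$. The Lie algebra $\h=\g\oplus\bk\partial$ is connected complete for $\F_1\h=\h$ and $\F_n\h=\F_n\g$, $n\geq2$. All its brackets lie in $\g$, so
\[
\BCH(x,\partial)=a+\partial\quad\text{for some }a\in\g.
\]
By \eqref{eq:rep} and \eqref{eq:repU}, $\h$ has a filtered representation on $\p$ with $y\mapsto\delta_y$ and $\partial\mapsto\widetilde D$, and one on $\wU$ with $y\mapsto\ell_y$ and $\partial\mapsto\widehat D$. So \eqref{eq:bch} gives
\begin{equation}\label{eq:two}
e^{\delta_x}e^{\widetilde D}=e^{\delta_a+\widetilde D},\qquad e^{\ell_x}e^{\widehat D}=e^{\ell_a+\widehat D}.
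\end{equation}

The automorphisms $e^{\widetilde D}$ and $\widetilde{\lambda_x}$ agree on $\g$, so they are equal. Put $N=\delta_a+\widetilde D$. The first equation of \eqref{eq:two} and \eqref{eq:key} give $\pi(e^N-\Id)=0$. Since $N=\log e^N$ is a power series in $e^N-\Id$ without constant term, $\pi N=0$. Evaluated at $y\in\g$, this says $-a\tr y+D(y)=0$. Thus $D=L_a$ and $\lambda_x=e^{L_a}$.

Now apply the second equation of \eqref{eq:two} to $1$. Since $\widehat D(1)=0$, we get $\exp(x)=e^{\ell_a+\widehat{L_a}}(1)$. By \eqref{eq:magnus}, $\Omega(x)=a$.
\end{proof}

\begin{rmk}
Formula \eqref{eq:lambda} computes the post-group without $\Omega$. Write $\lambda_x^{-1}=\sum_{n\geq0}m_n$ with $m_n=\frac1{n!}\pi\delta_x^n|_\g$. The Leibniz formula applied to $\delta_x^{n+1}(y)=-\delta_x^n(x\btr y)$ gives
\[
m_0(y)=y,\qquad m_{n+1}(y)=-\frac1{n+1}\sum_{i+j=n}m_i(x)\tr m_j(y).
\]
Thus $\lambda_x^{-1}(y)=y-x\tr y+\frac12\big((x\tr x)\tr y+x\tr(x\tr y)\big)-\cdots$, and no Lie bracket occurs. Compare \cite{AEMM}.
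\end{rmk}

\begin{rmk}
Since $*$ is associative, $e^{\ell_a+\widehat{L_a}}$ is left $*$-multiplication by $\exp_*(a)=\exp(x)$. Applying the second equation of \eqref{eq:two} to $\exp(y)$ therefore gives
\[
\exp(x)*\exp(y)=\exp\big(\BCH(x,\lambda_x(y))\big).
\]
For the completed free post-Lie algebra on one generator, this is the formula of \cite{BGST} for the product of the Lie-Butcher group.
\end{rmk}

\section{Post-groups, braided groups and skew-left braces}\label{sec:ybe}

In this section, we pass from post-groups, such as those of Theorem \ref{thm:main}, to solutions of the Yang-Baxter equation. The route through relative Rota-Baxter operators in \cite{BGST} is replaced by one lemma, in the spirit of \cite{LYZ}.

\begin{defi}\cite{GV,LYZ}
A {\bf skew-left brace} is a set with two group laws $\cdot$ and $\circ$ such that $a\circ(b\cdot c)=(a\circ b)\cdot a^{-1}\cdot(a\circ c)$, where $a^{-1}$ is the inverse for $\cdot$. A {\bf braided group} is a group $(G,\circ)$ with a left action $\lact$ and a right action $\ract$ on the set $G$ such that
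\begin{align}
a\circ b&=(a\lact b)\circ(a\ract b),\label{eq:b1}\\
(a\circ b)\ract c&=\big(a\ract(b\lact c)\big)\circ(b\ract c),\label{eq:b2}\\
a\lact(b\circ c)&=(a\lact b)\circ\big((a\ract b)\lact c\big).\label{eq:b3}
\end{align}
Homomorphisms of these structures, and of post-groups, are the maps that preserve the operations.
\end{defi}

\begin{lem}\label{lem:four}
Let a group $(G,\circ)$ act on the set $G$ by $a\lact b=\lambda_a(b)$, fixing the unit $e$. Define $\cdot$ and $\ract$ by
\begin{equation}\label{eq:dict}
a\cdot\lambda_a(b)=a\circ b=\lambda_a(b)\circ(a\ract b).
\end{equation}
Then $a\ract e=a$, the identities \eqref{eq:b1} and \eqref{eq:b2} hold, and the following are equivalent:
\begin{enumerate}
\item[\rm(i)] the identity \eqref{eq:b3} holds;
\item[\rm(ii)] each $\lambda_a$ preserves the operation $\cdot$;
\item[\rm(iii)] the operation $\cdot$ is associative;
\item[\rm(iv)] $(a\ract b)\ract c=a\ract(b\circ c)$ for all $a,b,c\in G$.
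\end{enumerate}
\end{lem}

\begin{proof}
The first two assertions are immediate from \eqref{eq:dict}. For \eqref{eq:b2}, cancel $\lambda_{a\circ b}(c)$ in
\[
\lambda_{a\circ b}(c)\circ\big((a\circ b)\ract c\big)=a\circ b\circ c
=\lambda_a\lambda_b(c)\circ\big(a\ract\lambda_b(c)\big)\circ(b\ract c).
\]
Let $P$ and $Q$ be the left and right sides of \eqref{eq:b3}, and put $c'=\lambda_b(c)$. By \eqref{eq:dict},
\[
P=\lambda_a(b\cdot c'),\qquad Q=\lambda_a(b)\cdot\lambda_a(c'),
\]
so (i) is equivalent to (ii). Also by \eqref{eq:dict}, the product $a\circ b\circ c$ equals each of
\[
a\cdot P,\qquad\big(a\cdot\lambda_a(b)\big)\cdot\lambda_a(c'),\qquad
P\circ\big(a\ract(b\circ c)\big),\qquad Q\circ\big((a\ract b)\ract c\big).
\]
The maps $\lambda_a$, $\lambda_b$ and $u\mapsto a\cdot u$ are bijective. So the first two expressions show that (iii) holds if and only if $P=Q$ for all $a,b,c$. The last two show the same for (iv).
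\end{proof}

\begin{thm}\label{thm:cat}{\rm\cite[Proposition 3.13, Theorems 3.18 and 3.25]{BGST}}
The relations \eqref{eq:dict} give isomorphisms between the categories of post-groups, skew-left braces and braided groups. For every post-group, $R(a,b)=(\lambda_a(b),a\ract b)$ is a non-degenerate solution of the Yang-Baxter equation $R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}$.
\end{thm}

\begin{proof}
Let $(G,\cdot)$ be a group, and relate $\circ$ and $\lambda$ by $a\circ b=a\cdot\lambda_a(b)$. The brace identity says that each $\lambda_a$ is an endomorphism. In that case
\[
(a\circ b)\circ c=(a\circ b)\cdot\lambda_{a\circ b}(c),\qquad a\circ(b\circ c)=(a\circ b)\cdot\lambda_a\lambda_b(c),
\]
so associativity of $\circ$ is equivalent to \eqref{eq:pg}. If $\circ$ is a group law, each $\lambda_a$ is bijective. Conversely, if each $\lambda_a$ is an automorphism, then $e$ is a right unit for $\circ$ and $\lambda_a^{-1}(a^{-1})$ is a right inverse of $a$. This identifies post-groups with skew-left braces.

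In a post-group, $\lambda$ is an action of $(G,\circ)$ that fixes $e$ and satisfies (ii), so Lemma \ref{lem:four} gives a braided group. In a braided group, $a\lact e=e$ by \eqref{eq:b1} and $a\ract e=a$, so Lemma \ref{lem:four} applies and gives (ii) and (iii). As $a\cdot e=a$ and $u\mapsto a\cdot u$ is bijective, $(G,\cdot)$ is a group, and we obtain a post-group. Both passages keep $\circ$ and $\lambda$, so they are mutually inverse. By \eqref{eq:dict}, cancellation and the surjectivity of $\lambda_a$, a map that preserves one of the three structures preserves the other two.

Finally, $R(a,b)=(c,d)$ if and only if $a\cdot c=c\circ d$ and $\lambda_a(b)=c$, so $R$ is bijective. It is non-degenerate, meaning that the maps $a\lact(-)$ and $(-)\ract b$ are bijective, because $\lact$ and $\ract$ are actions. By \eqref{eq:b1} and the action laws, both sides of the Yang-Baxter equation send $(a,b,c)$ to a triple with first entry $\lambda_{a\circ b}(c)$, last entry $a\ract(b\circ c)$ and product $a\circ b\circ c$. So the middle entries agree as well.
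\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} A. Agrachev and R. Gamkrelidze, Chronological algebras and nonstationary vector fields, \emph{J. Sov. Math.} {\bf 17} (1981), 1650--1675.

\bibitem{AEM} M. J. H. Al-Kaabi, K. Ebrahimi-Fard and D. Manchon, Post-Lie Magnus expansion and BCH-recursion, \emph{SIGMA} {\bf 18} (2022), 023.

\bibitem{AEMM} M. J. H. Al-Kaabi, K. Ebrahimi-Fard, D. Manchon and H. Z. Munthe-Kaas, Algebraic aspects of connections: from torsion, curvature, and post-Lie algebras to Gavrilov's double exponential and special polynomials, \emph{J. Noncommut. Geom.} {\bf 19} (2025), 297--335.

\bibitem{BGST} C. Bai, L. Guo, Y. Sheng and R. Tang, Post-groups, (Lie-)Butcher groups and the Yang-Baxter equation, \emph{Math. Ann.} {\bf 388} (2024), 3127--3167; arXiv:2306.11196.

\bibitem{BDV} D. Burde, K. Dekimpe and K. Vercammen, Affine actions on Lie groups and post-Lie algebra structures, \emph{Linear Algebra Appl.} {\bf 437} (2012), 1250--1263.

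\bibitem{EMM} K. Ebrahimi-Fard, I. Mencattini and H. Munthe-Kaas, Post-Lie algebras and factorization theorems, \emph{J. Geom. Phys.} {\bf 119} (2017), 19--33.

\bibitem{GV} L. Guarnieri and L. Vendramin, Skew braces and the Yang-Baxter equation, \emph{Math. Comp.} {\bf 86} (2017), 2519--2534.

\bibitem{LYZ} J.-H. Lu, M. Yan and Y.-C. Zhu, On the set-theoretical Yang-Baxter equation, \emph{Duke Math. J.} {\bf 104} (2000), 1--18.

\bibitem{MQ} I. Mencattini and A. Quesney, Crossed morphisms, (integration of) post-Lie algebras and the post-Lie Magnus expansion, arXiv:2006.10127.

\bibitem{MQS} I. Mencattini, A. Quesney and P. Silva, Post-symmetric braces and integration of post-Lie algebras, \emph{J. Algebra} {\bf 556} (2020), 547--580.

\bibitem{Ru} W. Rump, Braces, radical rings, and the quantum Yang-Baxter equation, \emph{J. Algebra} {\bf 307} (2007), 153--170.

\bibitem{Se} J.-P. Serre, \emph{Lie Algebras and Lie Groups}, Lecture Notes in Math. {\bf 1500}, Springer, 1992.

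\bibitem{Tr} S. Trappeniers, A Lazard correspondence for post-Lie rings and skew braces, arXiv:2406.02475.

\bibitem{Va} B. Vallette, Homology of generalized partition posets, \emph{J. Pure Appl. Algebra} {\bf 208} (2007), 699--725.

\end{thebibliography}

\end{document}
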